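\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\step}{\vskip 3mm}
\newcommand{\hd}[1]{\step\noindent{\bf #1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The full annihilator of the tree amplitudes\\ and the scattering equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to Weyl closure, the annihilator of the dimension-neutral YM and GR tree amplitudes with $n\ge5$ legs. For YM, and for GR with two sets of polarizations, the amplitude is the only local solution of gauge invariance, multilinearity and constant coefficient equations of order at most eight. Nothing is assumed about poles. We also show that, given the equations that act on polarizations alone, the hidden conformal symmetry of Loebbert, Mojaza and Plefka is equivalent to localization on the scattering equations.
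\end{abstract}

\section{Introduction}

A special function is best understood when one has linear differential equations of which it is the only solution. We give such equations for the tree amplitudes of Yang-Mills (YM) and general relativity (GR). Their order does not grow with the number $n$ of legs.
\step
Loebbert, Mojaza and Plefka \cite{lmp} found evidence for a hidden conformal symmetry of graviton amplitudes. N\"utzi and Reiterer \cite{nr} expressed it through second order operators $A_i$, $B_i$, $C_i$ and proved that these annihilate the YM and GR amplitudes, by induction on $n$ and symbolic computation. They asked for a conceptual explanation, and for the full annihilator. We address both questions:
\begin{itemize}
\item The operators $A_i$, $B_i$, $C_i$ are integrations by parts in the Cachazo-He-Yuan (CHY) formula that do not move the punctures. They therefore annihilate CHY sums with an arbitrary weight function on the moduli space $\mathcal M_{0,n}$.
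\item Conversely, together with equations that contain no momentum derivatives, they have no other solutions. In this sense the CHY form follows from conformal symmetry.
\item One more family of operators, each involving five legs, fixes the weight function. The resulting system has holonomic rank one and gives the full annihilator.
\end{itemize}

We use the dimension-neutral setting of \cite{nr}. Let $I=\{1,\ldots,n\}$. The vector space $C(I)$ has coordinates $k_{ij}$, $c_{ij}$, $e_{ij}$ with $i,j\in I$, subject to
\begin{equation}\label{eq:rel}
k_{ii}=c_{ii}=e_{ii}=0\qquad k_{ij}=k_{ji}\qquad e_{ij}=e_{ji}\qquad \textstyle\sum_i k_{ij}=\sum_i c_{ij}=0
\end{equation}
We also write them as formal products $k_i\cdot k_j$, $k_i\cdot\eps_j$, $\eps_i\cdot\eps_j$. The derivatives $D_{k_{ij}}$, $D_{c_{ij}}$, $D_{e_{ij}}$ are defined by requiring that they also obey \eqref{eq:rel} and that
\[
df=\textstyle\sum_{i<j}(D_{k_{ij}}f\,dk_{ij}+D_{e_{ij}}f\,de_{ij})+\sum_{i\ne j}D_{c_{ij}}f\,dc_{ij}
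\]
Abbreviate $x_j=\sum_l(k_lD_{k_{jl}}+\eps_lD_{c_{jl}})$ and $y_i=\sum_l(k_lD_{c_{li}}+\eps_lD_{e_{il}})$. With all coefficients placed to the left of all derivatives, the operators of \cite{nr} are
\begin{equation}\label{eq:ops}
\begin{aligned}
X_i&=k_i\cdot y_i & A_i&=\tfrac12\,y_i\cdot y_i\\
Y_i&=\eps_i\cdot y_i-h & B_i&=x_i\cdot y_i-\textstyle\sum_j(k_jD_{c_{ji}}+\eps_jD_{e_{ij}})\cdot x_j\\
Z&=\textstyle\sum_jk_j\cdot x_j-N\qquad & \widetilde C_i&=\tfrac12\,x_i\cdot x_i-\textstyle\sum_j(k_jD_{k_{ij}}+\eps_jD_{c_{ij}})\cdot x_j
\end{aligned}
\end{equation}
and $C_i=\widetilde C_i-\frac1n\sum_j\widetilde C_j$. Here $N=h(n-2)-2(n-3)$, with $h=1$ for YM and $h=2$ for GR. We allow every integer $h\ge1$.

Let $C_h(I)$ be the space with one set of $k$-variables and $h$ copies of the $c$- and $e$-variables. It contains $C(I)$ as the diagonal, where all copies agree. A superscript $(\mu)$ refers to copy $\mu$. The gravity amplitude $\widetilde M_I$ for polarization tensors $\eps^{(1)}_i\otimes\eps^{(2)}_i$ lives on $C_2(I)$. Its restriction to the diagonal is the GR amplitude $M_I$ of \cite{nr}. The color-ordered YM amplitude $A_I$ lives on $C_1(I)=C(I)$.

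The following operators have constant coefficients. In each of them the legs are distinct.
\begin{align*}
T_i^{jl}&=D_{c_{ji}}-D_{c_{li}} & \Delta_{pqrt}&=D_{k_{pq}}+D_{k_{rt}}-D_{k_{qr}}-D_{k_{pt}}\\
Q_{ijl}&=T_i^{jl}T_j^{il} & P_{pqrt}&=D_{e_{pt}}T_q^{pt}T_r^{qt}\\
E_{pqrst}&=D_{e_{pt}}T_q^{pt}T_r^{pt}T_s^{pq} & P_{pqrst}&=P_{pqrt}T_s^{rt}
\end{align*}
The $P$ are transmutation operators of Cheung, Shen and Wen \cite{csw}. On $C_h(I)$ we set
\[
G_{pqrt}=\big(\Delta_{pqrt}P^{(1)}_{prqt}+\Delta_{prqt}P^{(1)}_{pqrt}\big)\,P^{(2)}_{pqrt}\cdots P^{(h)}_{pqrt}
\]

\begin{definition}\label{def:pol}
The set $\mathcal P_h$ of polarization operators on $C_h(I)$ consists of the following, for all legs and all copies $\mu\neq\nu$:
\begin{itemize}
\item \emph{Multilinearity.} The operators $(\eps_i\cdot y_i-1)^{(\mu)}$, and for each $i$ all products of two derivatives from the list $(D^{(\mu)}_{c_{ji}},D^{(\mu)}_{e_{ij}})_{j\in I}$.
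\item \emph{Gauge invariance.} The operators $X_i^{(\mu)}$.
\item \emph{Three-leg power counting.} The operators $Q^{(\mu)}_{ijl}$.
\item \emph{Level matching.} The operators $P^{(\mu)}_{pqrt}P^{(\nu)}_{prqt}-P^{(\mu)}_{prqt}P^{(\nu)}_{pqrt}$. These are absent if $h=1$.
\end{itemize}
\end{definition}

For generic $k$, let $\Sigma\subset\mathcal M_{0,n}$ be the set of $(n-3)!$ solutions of the scattering equations. Let $\Psi_\sigma$ and $J_\sigma$ be the CHY Pfaffian and Jacobian at $\sigma\in\Sigma$, normalized as in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:range}
Let $n\ge4$ and $h\ge1$. Let $f$ be a holomorphic germ on $C_h(I)$, at a point with generic $k$, that is annihilated by $\mathcal P_h$. The following are equivalent:
\begin{itemize}
\item[(a)] The restriction of $f$ to the diagonal is annihilated by $B_i$ for some $i\in I$.
\item[(b)] All $G_{pqrt}$ annihilate $f$.
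\item[(c)] There are holomorphic germs $\phi_\sigma$ on $\mathcal M_{0,n}$, one at each solution, such that
\begin{equation}\label{eq:chy}
f=\sum_{\sigma\in\Sigma}\phi_\sigma(\sigma)\,\frac{\Psi^{(1)}_\sigma\cdots\Psi^{(h)}_\sigma}{J_\sigma}
\end{equation}
\end{itemize}
The $\phi_\sigma$ are determined by $f$. Every function \eqref{eq:chy} is annihilated by $\mathcal P_h$, and its restriction to the diagonal is annihilated by all $X_i$, $Y_i$, $Z$, $A_i$, $B_i$, $C_i$.
\end{theorem}

The last sentence contains the main theorem of \cite{nr}. It also shows that the operators \eqref{eq:ops} have an infinite-dimensional solution space, so they are far from the full annihilator.

The Weyl closure \cite{tsai} of a left ideal $\mathcal I$ in a Weyl algebra is the ideal $\Cl(\mathcal I)$ of all $O$ such that $gO\in\mathcal I$ for some nonzero polynomial $g$. The annihilator of a rational function is its own Weyl closure.

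\begin{theorem}\label{thm:ann}
Let $n\ge5$. Define left ideals by the following generators:
\begin{itemize}
\item $\mathcal I_{\mathrm{YM}}$ on $C(I)$: the set $\mathcal P_1$, all $G_{pqrt}$, and all $E_{pqrst}$ with $p,q,r,s,t$ in cyclic order.
\item $\mathcal I_{\mathrm{GR}}$ on $C_2(I)$: the set $\mathcal P_2$, all $G_{pqrt}$, and all $E^{(1)}_{pqrst}P^{(2)}_{pqrst}$.
\end{itemize}
At every point with generic $k$, the holomorphic solutions of $\mathcal I_{\mathrm{YM}}$ are exactly the constant multiples of $A_I$, and those of $\mathcal I_{\mathrm{GR}}$ are exactly the constant multiples of $\widetilde M_I$. The annihilators of $A_I$ and $\widetilde M_I$ are $\Cl(\mathcal I_{\mathrm{YM}})$ and $\Cl(\mathcal I_{\mathrm{GR}})$. For YM, the $G_{pqrt}$ may be replaced by any one $B_i$.
\end{theorem}

The generators have order at most four for YM and at most eight for GR. Apart from gauge invariance and the Euler operators, they have constant coefficients. Rationality, the location and order of the poles, factorization, and cyclic or permutation symmetry are not assumed. They all follow from the equations.

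\begin{corollary}\label{cor:sym}
Let $n\ge5$. Let $\mathcal D$ be the set of operators on $C(I)$ without $k$-derivatives that annihilate the diagonal restriction of every solution of $\mathcal P_2$. The annihilator of $M_I$ is the Weyl closure of the left ideal generated by $\mathcal D$, one $B_i$, and all $E_{pqrst}P_{pqrst}$.
\end{corollary}

\begin{remark}[Scope]
The polarization equations are a hypothesis in Theorem \ref{thm:range}. We do not classify the solutions of \eqref{eq:ops} alone. For gravity, the bound on the order holds on $C_2(I)$, and we do not know whether $\mathcal D$ can be replaced by operators of bounded order with coefficients of bounded degree. We do not claim that the ideals in Theorem \ref{thm:ann} are Weyl closed.
\end{remark}

\begin{remark}[Earlier work]
Arkani-Hamed, Rodina and Trnka \cite{art,rod} characterize the amplitudes by gauge invariance within an ansatz for the poles. The recent derivation of locality from hidden zeros in a scalar theory \cite{rsn} also starts from a list of allowed poles. Boels and Medina \cite{bm} found, in examples, that gauge invariance and power counting leave $(n-3)!$ gluon structures over the field of rational functions in $k$; see also the conjecture in \cite{rod}. Our $Q_{ijl}$ are a three-leg form of power counting, and we do not need that conjecture. Holonomic systems for biadjoint scalar amplitudes were constructed by de la Cruz \cite{dlc}.

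We borrow several ideas. The odd integral for the Pfaffian comes from ambitwistor strings \cite{ms}. Adamo, Monteiro and Paulos \cite{amp} built conformally covariant worldsheet models with critical dimensions $6,4,2$, and Section \ref{sec:fields} is close to these in spirit. The action of transmutation operators on CHY integrands is in \cite{bf}, and their use in expanding amplitudes is in \cite{flz}. Labelled trees as CHY integrands are studied in \cite{ghz}. The proof of Lemma \ref{lem:link} adapts an exchange argument from \cite{rod}, and Lemma \ref{lem:soft} uses the soft limit of \cite{chy1}. Theorem \ref{thm:range} is an analogue, for the CHY sum, of John's description of the range of the X-ray transform \cite{john}.
\end{remark}

The proofs have three steps.
\begin{enumerate}
\item At fixed $k$, a solution of $\mathcal P_1$ is determined by coefficients indexed by trees, and these obey the Bern-Carrasco-Johansson (BCJ) relations \cite{bcj}. This gives \eqref{eq:chy} with coefficients that are still arbitrary functions of $k$. See Section \ref{sec:pol}.
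\item Each term of \eqref{eq:chy} is a residue, and we write down three vector fields whose integration by parts identities are the conformal annihilators. See Section \ref{sec:fields}.
\item On the coefficients, $B_i$ and $G_{pqrt}$ act by the same first order equations. These say that the coefficient of $\sigma$ depends on $k$ only through $\sigma$. The five-leg operators then leave a single constant. See Sections \ref{sec:proof1} and \ref{sec:proof2}.
\end{enumerate}
No computer algebra is used. The question in \cite{nr} about identities in a fixed dimension such as $d=4$ remains open.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation.} Set $m=n-1$ and $I'=\{1,\ldots,m\}$. A statement holds for generic $k$ if it holds on a nonempty Zariski open set, which we take to be invariant under relabeling. The $e$-degree of a monomial is its total degree in the $e$-variables.

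\hd{Coordinates.} A coordinate system on $C(I)$ is given by the $k_{jl}$ with $j<l\le m$ except $k_{12}$, the $c_{ji}$ with $j\le m$ and $j\ne i$ except $c_{1n}$, and the $e_{ij}$ with $i<j$. We denote the partial derivatives by $\p$. They are symmetric in the indices of $k$ and $e$, and are defined to be zero for all omitted variables. Since $D$ and $\p$ describe the same differential, for $i\ne j$ we have
\begin{equation}\label{eq:shift}
D_{k_{ij}}=\p_{k_{ij}}+\alpha_i+\alpha_j\qquad D_{c_{ji}}=\p_{c_{ji}}+\beta_i\qquad D_{e_{ij}}=\p_{e_{ij}}
\end{equation}
for certain constant vector fields $\alpha_i,\beta_i$. Hence $D$ may be replaced by $\p$ in $X_i$, $Y_i$, $Z$, $T$ and $\Delta$. In particular $T_i^{jn}=\p_{c_{ji}}$ for $i,j\in I'$.

\hd{Trees.} A tree on $K\subset I'$ with root $r$ is a map $\Gamma:K\setminus\{r\}\to K$ without cycles. A forest rooted in $K$ is a map $\Gamma:I'\setminus K\to I'$ without cycles. It is increasing if $\Gamma(l)\in K$ or $\Gamma(l)<l$ for all $l$. An increasing tree is an increasing forest rooted in $\{1\}$. We draw arrows $l\to\Gamma(l)$ and set
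\[
w_{jl}=\frac1{\sigma_j-\sigma_l}\qquad w_\Gamma=\prod_lw_{l\,\Gamma(l)}\qquad c_\Gamma=\prod_lc_{\Gamma(l)\,l}
\]
A word $\pi=(\pi_1\ldots\pi_r)$ of distinct letters in $I'$ stands for the cyclic order $(\pi,n)$. Its Parke-Taylor factor is $w_\pi=\prod_iw_{\pi_{i+1}\pi_i}$. Inserting a new letter $l$ between consecutive letters $b,b'$ of the cyclic order multiplies $w_\pi$ by $w_{lb}-w_{lb'}$, where $w_{ln}=0$. These factors span the same space as the $w_{lb}$ with $b$ in $\pi$. Inserting letters one at a time, we find for a word $\pi$ with set of letters $K$ that
\begin{equation}\label{eq:insert}
\spn\{w_\pi w_\Gamma\}=\spn\{w_{\pi'}\mid \pi'\text{ is a word on }I'\text{ with subword }\pi\}
\end{equation}
Here $\Gamma$ may run over all forests rooted in $K$, or only over the increasing ones.

\hd{Scattering equations.} We normalize $(\sigma_1,\sigma_2,\sigma_n)=(0,1,\infty)$, so that $\sigma_3,\ldots,\sigma_m$ are coordinates on $\mathcal M_{0,n}$. Set
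\[
S_j=\textstyle\sum_{l\in I'\setminus\{j\}}k_{jl}w_{jl}\qquad J=\det(\p S_j/\p\sigma_l)_{3\le j,l\le m}
\]
The scattering equations are $S_3=\cdots=S_m=0$. They imply $S_1=S_2=0$, because $\sum S_j=\sum\sigma_jS_j=0$. Introduce odd variables $\psi_2,\ldots,\psi_m$ and $\chi_1,\ldots,\chi_n$, put $\psi_1=0$, and define
\begin{align*}
\Phi_0={}&\sum_{j<l\le m}w_{jl}(k_{jl}\psi_j\psi_l+e_{jl}\chi_j\chi_l)+\sum_{\substack{j,l\le m\\ j\ne l}}w_{lj}c_{jl}(\psi_l-\psi_j)\chi_l
+\sum_{j\le m}(c_{jn}\psi_j+e_{jn}\chi_j)\chi_n
\end{align*}
Let $\Psi=\int e^{\Phi_0}$, with the Berezin integral normalized by $\int\chi_1\chi_n\prod_{l=2}^m\psi_l\chi_l=1$. Up to sign, this is the limit of $\sigma_n^2$ times the reduced CHY Pfaffian with the momentum rows and columns $1,n$ deleted. It is linear in each polarization. We use the following published facts.
\begin{itemize}
\item[(F1)] For generic $k$ there are exactly $(n-3)!$ solutions in $\mathcal M_{0,n}$, all with $J_\sigma\ne0$ \cite{chy1}.
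\item[(F2)] If $\sigma$ is a solution then $X_i\Psi_\sigma=0$ for all $i\in I$ \cite{chy2}.
\item[(F3)] A relabeling of $I$, followed by the M\"obius transformation that restores the normalization, maps solutions to solutions. It multiplies $\Psi_\sigma$ and $J_\sigma$ by nowhere vanishing functions of $\sigma$ alone \cite{chy2}.
\item[(F4)] Up to constant factors, the YM amplitude for the cyclic order $(\pi,n)$ and the gravity amplitude are
\[
\textstyle\sum_{\sigma\in\Sigma}w_\pi(\sigma)\Psi_\sigma/J_\sigma\qquad\text{and}\qquad \widetilde M_I=\sum_{\sigma\in\Sigma}\Psi^{(1)}_\sigma\Psi^{(2)}_\sigma/J_\sigma
\]
These formulas are compatible with relabeling \cite{chy1,chy2,dg}, and we take them as definitions. The amplitude $A_I$ corresponds to $\pi=(1\ldots m)$.
\item[(F5)] For words $\pi,\pi'$ on $I'$ one has $\sum_{\sigma\in\Sigma}w_\pi w_{\pi'}/J_\sigma=0$, unless some trivalent tree with leaves $I$ is planar for both cyclic orders \cite[Section 3.1]{chy3}.
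\end{itemize}
By (F3), the class of functions \eqref{eq:chy} is invariant under relabeling. So is the set $\mathcal P_h$. When we check that an operator annihilates this class, we may therefore choose its legs conveniently.

\hd{Weyl closure.} The next lemma is standard, and we include the proof.

\begin{lemma}\label{lem:closure}
Let $f\neq0$ be a rational function annihilated by a left ideal $\mathcal I$. Suppose that at every point of a nonempty Zariski open set, the formal power series solutions of $\mathcal I$ form a space of dimension at most one. Then the annihilator of $f$ is $\Cl(\mathcal I)$.
\end{lemma}
\begin{proof}
Let $V$ be the Weyl algebra modulo $\mathcal I$. As a module over the polynomial ring, it is an increasing union of finitely generated submodules $V_r$. The formal solutions at a point with maximal ideal $\mathfrak m$ are the dual of $V/\mathfrak mV$.

Let $Of=0$, and suppose that $1$ and $O$ are linearly independent in $V$ over the polynomial ring. For each large $r$ they stay independent in $V_r/\mathfrak mV_r$ outside a proper closed set. At a point outside these countably many sets they are independent in $V/\mathfrak mV$, a contradiction. Hence $gO-g'\in\mathcal I$ for polynomials $g,g'$, not both zero. Applying this to $f$ gives $g'=0$, so $O\in\Cl(\mathcal I)$. The other inclusion is clear.
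\end{proof}

\section{Solving the polarization equations}\label{sec:pol}

In this section $k$ is fixed. We begin with some derivatives of the Pfaffian. For $1\in K\subset I'$ define
\[
\Psi_K=\int\chi_1\chi_n\prod_{l\in K\setminus\{1\}}\psi_l\chi_l\;e^{\Phi_0}
\qquad\qquad
\Lambda_K=\sum_{\substack{\Gamma\text{ increasing,}\\ \text{rooted in }K}}w_\Gamma c_\Gamma
=\prod_{l\in I'\setminus K}\;\sum_{j\in K\text{ or }j<l}w_{lj}c_{jl}
\]

\begin{lemma}\label{lem:pf}
\begin{itemize}
\item[(i)] $\Psi|_{e=0}=0$. For $l\in I'$, the polynomial $\tau_l=\p_{e_{ln}}\Psi|_{e=0}$ is the sum of $w_\Gamma c_\Gamma$ over the trees on $I'$ with root $l$.
\item[(ii)] If $\Gamma$ is a tree on $K$ with root $1$, then $\p_{e_{1n}}\prod_l\p_{c_{\Gamma(l)l}}\Psi=w_\Gamma\Psi_K$.
\item[(iii)] $\Psi_K|_{e=0}$ is the sum of $w_\Gamma c_\Gamma$ over the forests rooted in $K$. It reduces to $\Lambda_K$ when the $c$-variables that do not occur in $\Lambda_K$ are set to zero.
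\item[(iv)] If $\sigma\in\Sigma$ then all $Q_{ijl}$ annihilate $\Psi_\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
There are two more $\chi$ than $\psi$, so $\Psi|_{e=0}=0$. The derivative $\p_{e_{ln}}$ inserts $\chi_l\chi_n$ into the integral. For $i,j\in I'$ the derivative $\p_{c_{ji}}$ inserts $w_{ij}(\psi_i-\psi_j)\chi_i$. A product of factors $\psi_i-\psi_{\Gamma(i)}$ vanishes if $\Gamma$ has a cycle. If $\Gamma$ is a tree with root $1$, or a forest whose roots have their $\psi$ already inserted, the product can be replaced by that of the $\psi_i$. This gives (ii), (iii), and (i) for $l=1$. The identity $\chi_l\chi_n(\psi_{l'}-\psi_l)\chi_{l'}=\chi_{l'}\chi_n(\psi_l-\psi_{l'})\chi_l$ moves the root along an edge and gives (i) in general. For (iv) take $l=n$. Then $Q_{ijn}$ inserts a multiple of $(\psi_i-\psi_j)^2=0$.
\end{proof}

\begin{lemma}\label{lem:link}
Let $H\subset I'$. Let $g$ be a polynomial in $c,e$ with $g|_{e=0}=0$ and $X_ig=0$ for $i\in H$. Then $g=0$ in each of the following cases:
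\begin{itemize}
\item[(i)] $g$ is linear in each $\eps_i$ with $i\in H$ and independent of the other polarizations.
\item[(ii)] $H=I'$, and $g$ is linear in every polarization and independent of $e_{1n}$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $g\ne0$ and let $g'$ be its part of lowest $e$-degree. It is annihilated by $\eta_i=\sum_jc_{ij}\p_{e_{ij}}$ for $i\in H$. The term with the omitted variable $c_{1n}$ acts as zero in both cases.

Draw a monomial as a graph, with an arrow $i\to j$ for $c_{ji}$ and a link for $e_{ij}$. Each monomial of $g'$ has a link, and the ends of a link have no outgoing arrow. Call $j$ a descendant of $i$ if a directed path, possibly empty, leads from $j$ to $i$. The two ends of a link have disjoint sets of descendants. So at least one end $i$ does not have $n$ as a descendant, and then $i\in H$.

We show that the coefficient of such a monomial $e_{ij}M$ vanishes, by induction on the number of descendants of $i$. The coefficient of $c_{ij}M$ in $\eta_ig'$ is zero. It is the sum of the coefficients in $g'$ of $e_{ij}M$ and of the monomials $e_{ij'}c_{ij}M/c_{ij'}$, where $j'\to i$ runs over the arrows of $M$ into $i$. In each of the latter, the end $j'$ of the new link has fewer descendants than $i$ had, and $n$ is not among them. Their coefficients vanish by induction. So $g'=0$, a contradiction.
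\end{proof}

Let $W$ be the span of the $w_\Gamma$ for all trees on $I'$ with root $1$, viewed as functions of independent variables $\sigma_1,\ldots,\sigma_m$. They obey Arnold's relation \cite{arnold}
\begin{equation}\label{eq:arnold}
w_{ij}w_{jl}=w_{il}w_{jl}-w_{ji}w_{il}
\end{equation}
This relation alone reduces every tree to increasing ones. Indeed, take the largest $j$ that receives an arrow from some $i<j$, and let $j\to l$. Then $l<j$ by maximality. In both trees on the right of \eqref{eq:arnold}, the leg $j$ receives fewer arrows and no larger leg receives a new one, so the process terminates. The increasing trees are linearly independent, as one sees from the poles in $\sigma_m$ and induction. They form a basis of $W$.

Define two subspaces of $W$:
\begin{itemize}
\item $\mathcal R$ is spanned by the $S_lw_\Gamma$, where $2\le l\le m$ and $\Gamma$ is a tree on $I'\setminus\{l\}$ with root $1$. These are the BCJ relations.
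\item $\mathcal E$ is spanned by the $\omega_{qrs}w_\Gamma$, where $1<q<r<s\le m$, the forest $\Gamma$ is increasing and rooted in $\{1,q,r,s\}$, and
\[
\omega_{qrs}=w_{q1}w_{r1}(w_{s1}-w_{sq})
\]
\end{itemize}

\begin{lemma}[Soft limit]\label{lem:soft}
Let $m\ge3$ and let $k$ be generic.
\begin{itemize}
\item[(i)] If $1\in K\subset I'$ and $|K|=3$, the $w_\Gamma$ for increasing forests rooted in $K$ span the space $\C^\Sigma$ of functions on $\Sigma$.
\item[(ii)] Evaluation is an isomorphism $W/\mathcal R\to\C^\Sigma$.
\item[(iii)] $\dim W/(\mathcal R+\mathcal E)\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
For $m=3$ we have $|\Sigma|=1$, $\dim W=2$ and $\mathcal R\ne0$, so all claims hold. Let $m\ge4$, and use primes for objects with $m-1$ in place of $m$. Choose generic $k'$ and generic $v\in\C^{m-1}$. Define $k(t)$ by $k_{am}=tv_a$ and $k_{jl}=k'_{jl}$ for $a,j,l<m$, except that $k_{12}$ is adjusted to keep $\sum_{j<l\le m}k_{jl}=0$. The claims amount to lower bounds on ranks of matrices, so it suffices to check them in the limit $t\to0$.

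(i) By relabeling we may take $K=\{1,2,3\}$. At $t=0$ the equations $S_3=\cdots=S_{m-1}=S_m/t=0$ have the solutions $(\sigma',z)$, where $\sigma'\in\Sigma'$ and $z$ is one of the $m-2$ simple roots of $\sum_av_a/(z-\sigma'_a)$. They are nondegenerate, so they deform to all $(m-2)!$ solutions for small $t$. The functions in question tend to $w_{\Gamma'}(\sigma')/(z-\sigma'_a)$. The $w_{\Gamma'}$ span $\C^{\Sigma'}$ by induction. For each $\sigma'$, the Cauchy matrix $1/(z-\sigma'_a)$ has rank $m-2$. This proves (i).

(ii) Evaluation vanishes on $\mathcal R$. It is onto by (i), since $w_{21}w_{31}$ vanishes nowhere. It remains to bound the dimension. Identify $W=W'\otimes\C^{m-1}$, where the basis vector $\mathbf e_a$ stands for $w_{ma}$. The generators of $\mathcal R$ with $l=m$, divided by $t$, span $W'\otimes v$. Among the limits of the generators with $l<m$ are all $S'_lw_{\Gamma'}\otimes\mathbf e_a$ with $a\ne l$. Since $v_l\ne0$, the span of the limits also contains those with $a=l$. It therefore contains
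\begin{equation}\label{eq:limit}
\mathcal R'\otimes\C^{m-1}+W'\otimes v
\end{equation}
which has codimension $(m-3)!\,(m-2)=(m-2)!$.

(iii) The space $\mathcal E$ does not depend on $k$ and contains $\mathcal E'\otimes\C^{m-1}$. For $2\le q\le m-2$ it also contains
\[
w_{q1}w_{m-1,1}w_{\Gamma'}\otimes(\mathbf e_1-\mathbf e_q)
\]
for all increasing forests $\Gamma'$ on $\{1,\ldots,m-1\}$ rooted in $\{1,q,m-1\}$. By (i) and (ii) for $m-1$, the left factors span $W'/\mathcal R'$. So the quotient of $W$ by $\mathcal E$ and \eqref{eq:limit} is a quotient of
\[
W'/(\mathcal R'+\mathcal E')\;\otimes\;\C^{m-1}/\spn\{v,\ \mathbf e_1-\mathbf e_2,\ \ldots,\ \mathbf e_1-\mathbf e_{m-2}\}
\]
Both factors have dimension at most one.
\end{proof}

The coefficients of $\Lambda_K^h$ are positive multiples of the $h$-fold products of the $w_\Gamma$, and all such products occur. Lemma \ref{lem:soft}(i) therefore gives, for $|K|=3$ and $h\ge1$:
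\begin{equation}\label{eq:indep}
\text{the polynomials $\Lambda_K(\sigma)^h$ with $\sigma\in\Sigma$ are linearly independent.}
\end{equation}
By Lemma \ref{lem:pf}, the $\Psi_K(\sigma)$ with $|K|=3$ are then linearly independent, and so are the $\Psi_\sigma$.

\begin{lemma}\label{lem:pointwise}
For generic $k$, the products $\Psi^{(1)}_\sigma\cdots\Psi^{(h)}_\sigma$ with $\sigma\in\Sigma$ are a basis of the space of polynomials in $c,e$ annihilated by $\mathcal P_h$.
\end{lemma}
\begin{proof}
Let first $h=1$. The $\Psi_\sigma$ are independent solutions, by (F2) and Lemma \ref{lem:pf}(iv). Let $f$ be any solution. For $i,j,l\in I'$, the equations $Q_{ijn}f=Q_{ijl}f=0$ say that
\begin{equation}\label{eq:q}
\p_{c_{ji}}\p_{c_{ij}}f=0\qquad\qquad
\p_{c_{ji}}\p_{c_{lj}}f=(\p_{c_{li}}\p_{c_{lj}}-\p_{c_{ij}}\p_{c_{li}})f
\end{equation}
The second equation is \eqref{eq:arnold}. It shortens any cycle of arrows in $I'$ of length at least three, and the first excludes cycles of length two. So no monomial of $f$ has a cycle in $I'$. In a monomial without $e$, every leg of $I'$ points to a leg of $I'$, which forces a cycle. Hence $f|_{e=0}=0$.

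By Lemma \ref{lem:link}(ii), $f$ is determined by $g=\p_{e_{1n}}f$. The $X_i$ commute with $\p_{e_{1n}}$, so by Lemma \ref{lem:link}(i) with $H=I'\setminus\{1\}$, $g$ is determined by $g|_{e=0}$. The monomials of $g|_{e=0}$ are trees on $I'$ with root $1$. By \eqref{eq:q}, their coefficients obey the relations that reduce trees to increasing trees. Thus there is a unique linear form $\lambda$ on $W$ with
\[
g|_{e=0}=\textstyle\sum_\Gamma\lambda(w_\Gamma)c_\Gamma
\]
and $\lambda$ determines $f$. If $l\neq1$ and $\Gamma$ is a tree on $I'\setminus\{l\}$ with root $1$, the coefficient of $c_\Gamma$ in $X_lg$ is $\lambda(S_lw_\Gamma)$. So $\lambda$ vanishes on $\mathcal R$. By Lemma \ref{lem:soft}(ii), the solution space has dimension at most $|\Sigma|$.

For $h\ge2$, the equations other than level matching have the basis $\prod_\mu\Psi^{(\mu)}_{\sigma^\mu}$ with $\sigma^1,\ldots,\sigma^h\in\Sigma$. By Lemma \ref{lem:pf}(ii),
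\[
P_{1qrn}\Psi=w_{(1qr)}\Psi_{\{1,q,r\}}\qquad\qquad w_{(1qr)}/w_{(1rq)}=-\sigma_r/\sigma_q
\]
The $\Psi_{\{1,q,r\}}(\sigma)$ are independent. So level matching for the legs $1,2,r,n$ holds if and only if all terms with $\sigma_r^\mu\ne\sigma_r^\nu$ are absent. Only the terms with $\sigma^1=\cdots=\sigma^h$ remain. By relabeling, they satisfy all level matching equations.
\end{proof}

The multilinearity operators force a holomorphic germ, or a formal power series, to be polynomial in $c,e$. The rest of $\mathcal P_h$ is then a linear system for its coefficients, whose matrix has constant rank near a generic $k$. So the holomorphic or formal solutions of $\mathcal P_h$ are exactly
\begin{equation}\label{eq:general}
f=\textstyle\sum_{\sigma\in\Sigma}\varphi_\sigma(k)\,\Psi^{(1)}_\sigma\cdots\Psi^{(h)}_\sigma/J_\sigma
\end{equation}
with unique holomorphic or formal coefficients $\varphi_\sigma$.

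\section{Some vector fields}\label{sec:fields}

Here we show that each term of \eqref{eq:chy} is annihilated by the $G_{pqrt}$ and by the conformal operators. Fix a generic $k^0$, a solution $\sigma^0$, and a holomorphic germ $\phi$ at $\sigma^0$. Let $f_\phi$ be the corresponding term of \eqref{eq:chy}.

Take $h$ copies of the odd variables and write $\psi_j\cdot\psi_l=\sum_\mu\psi_j^{(\mu)}\psi_l^{(\mu)}$, and so on. Introduce even variables $u_3,\ldots,u_m$, put $u_1=u_2=0$, and set
\[
\Phi=\textstyle\sum_ju_jS_j+\sum_\mu\Phi_0^{(\mu)}
\]
Let $g$ be a polynomial in $u,\psi,\chi$ with coefficients holomorphic in $\sigma$ near $\sigma^0$. For $k$ near $k^0$ define
\[
[g]=\frac1{(2\pi i)^{n-3}}\oint\phi(\sigma)\,d\sigma_3\cdots d\sigma_m\int e^{\sum_\mu\Phi_0^{(\mu)}}\;g\big|_{u_j=\p/\p S_j}\,\frac1{S_3\cdots S_m}
\]
The derivatives $\p/\p S_j$ act only on the last factor, and the cycle is the small torus $|S_j(\sigma,k^0)|=\varepsilon$ at $\sigma^0$. Then $[1]=f_\phi$. Differentiating under the integral gives $\p[g]=[g\,\p\Phi]$ for each coordinate derivative $\p$. For instance,
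\begin{equation}\label{eq:dk}
\p_{k_{jl}}\quad\text{inserts}\quad w_{jl}(u_j-u_l+\psi_j\cdot\psi_l)
\end{equation}

We have $[S_jg+\p g/\p u_j]=0$. On positive powers of $u_j$ this follows by differentiating $S_j\cdot S_j^{-1}=1$. If $g$ is independent of $u_j$, the integrand has no pole along $S_j=0$ and the residue vanishes. Berezin integrals of derivatives vanish too. So for an even vector field $V=\sum V^u\p_u+\sum V^\theta\p_\theta$, where $\theta$ runs over the odd variables,
\begin{equation}\label{eq:ibp}
[V\Phi+\dv V]=0\qquad\qquad \dv V=\textstyle\sum\p_uV^u-\sum\p_\theta V^\theta
\end{equation}
No derivative in $\sigma$ occurs, which is why $\phi$ can be arbitrary.

For $2\le q,r\le m$ with $q\neq r$, and a symmetric array $\xi$, define
\begin{equation}\label{eq:theta}
\Theta_{qr}(\sigma,\xi)=\sigma_q(\xi_{1q}-\xi_{qr})-\sigma_r(\xi_{1r}-\xi_{qr})
\end{equation}
All $\Theta_{qr}$ vanish if and only if $\xi_{jl}=w_{jl}(u_j-u_l)$ with $u_1=0$ and $u_j=\sigma_j\xi_{1j}$. We note the identity
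\begin{equation}\label{eq:thetaid}
(\xi_{1q}-\xi_{qr})w_{(1rq)}+(\xi_{1r}-\xi_{qr})w_{(1qr)}=w_{q1}w_{r1}w_{qr}\,\Theta_{qr}(\sigma,\xi)
\end{equation}

\begin{lemma}\label{lem:g}
All $G_{pqrt}$ annihilate $f_\phi$.
\end{lemma}
\begin{proof}
Take $p=1$ and $t=n$, so that $\Delta_{1qrn}=\p_{k_{1q}}-\p_{k_{qr}}$. The operators $P$ insert $\psi_q^{(\mu)}\psi_r^{(\mu)}$ for every $\mu$. So the odd variables drop out of \eqref{eq:dk} for $j,l\in\{1,q,r\}$. What is left is $\xi_{jl}=w_{jl}(u_j-u_l)$, for which \eqref{eq:thetaid} vanishes.
\end{proof}

\begin{lemma}\label{lem:conf}
The restriction of $f_\phi$ to the diagonal is annihilated by all $X_i$, $Y_i$, $Z$, $A_i$, $B_i$, $C_i$.
\end{lemma}
\begin{proof}
The restriction is $\phi\Psi_\sigma^h/J_\sigma$. It is annihilated by $X_i$ and $Y_i$, by (F2) and multilinearity. It is annihilated by $Z$ because $\sigma$, $\Psi$, $J$ have degrees $0$, $n-2$, $2(n-3)$ in the momenta. By relabeling, it remains to treat $A_n$, $B_n$ and $\widetilde C_1-\widetilde C_n$.

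Let $a,b$ run over the vectors $k_1,\ldots,k_m,\eps_1,\ldots,\eps_n$. Write $\p_{ab}$ for the derivative with respect to $a\cdot b$. If $a$ belongs to a leg $j\le m$, put $\sigma_a=\sigma_j$ and $\hat a=k_j$. On functions annihilated by $X_i,Y_i,Z$ we have, by Appendix \ref{app:shift},
\begin{equation}\label{eq:fixed}
\begin{aligned}
A_n&=\tfrac12\textstyle\sum(a\cdot b)\,\p_{a\eps_n}\p_{b\eps_n}\\
B_n&=-\textstyle\sum(a\cdot b)\,\p_{a\eps_n}\p_{\hat ab}\;+\;\p_{c_{2n}}+(h-2)\sum_j\p_{c_{jn}}\\
\widetilde C_1-\widetilde C_n&=\textstyle\sum(a\cdot b)\big(\tfrac12\p_{ak_1}\p_{bk_1}-\p_{ak_1}\p_{\hat ab}\big)\;+\;(h-2)\sum_j\p_{k_{1j}}
\end{aligned}
\end{equation}
The unmarked sums run over all $a\ne\eps_n$ and all $b$.

On $\C^{2|h}$ use the skew pairing $\la(\kappa,u\,|\,\psi),(\kappa',u'\,|\,\psi')\ra=u\kappa'-\kappa u'+\psi\cdot\psi'$. For $j\le m$ set
\[
U_{k_j}=(1,u_j\,|\,\psi_j)\qquad U_{\eps_j}=(0,\psi_j\cdot\chi_j\,|\,\chi_j)\qquad U_{\eps_n}=(0,0\,|\,\chi_n)
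\]
Then $\la U_{k_j},U_{\eps_j}\ra=0$. On the diagonal, $\Phi=\frac12\sum_{a,b}(a\cdot b)z_{ab}$, where $z$ is symmetric, vanishes within a leg, and otherwise is
\[
z_{ab}=\frac{\la U_a,U_b\ra}{\sigma_a-\sigma_b}\quad(a,b\ne\eps_n)\qquad\qquad z_{a\eps_n}=\la U_a,U_{\eps_n}\ra
\]
So $\p_{ab}$ inserts $z_{ab}$. This includes the omitted variables $k_{12}$ and $c_{1n}$, for which $z$ vanishes. We use three kinds of variations. In the last two, $U$ and $U'$ are given vectors.
\begin{itemize}
\item $\delta U_a=\mu_aU_{\hat a}$ for $a\neq\eps_n$, with even $\mu_a$, changes $\Phi$ by $\sum(a\cdot b)\mu_az_{\hat ab}$. It preserves $\la U_{k_j},U_{\eps_j}\ra=0$.
\item $\delta U_a=\mu_a\la U_a,U\ra U$ changes $\la U_a,U_b\ra$ by $(\mu_b-\mu_a)\la U_a,U\ra\la U_b,U\ra$.
\item $\delta U_a=\la U_a,U\ra U'+\la U_a,U'\ra U$ preserves all pairings.
\end{itemize}
Define three variations by $\delta U_{\eps_n}=0$ and, for $a\ne\eps_n$,
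\begin{align*}
V_A:\quad\delta U_a&=-\sigma_az_{a\eps_n}U_{\eps_n}\\
V_B:\quad\delta U_a&=-z_{a\eps_n}U_{\hat a}+\big(\la U_a,U_{\eps_n}\ra U_{k_1}+\la U_a,U_{k_1}\ra U_{\eps_n}\big)\\
V_C:\quad\delta U_a&=-z_{ak_1}U_{\hat a}+z_{ak_1}U_{k_1}
\end{align*}
The variation $V_A$ is of the second kind, with $U=U_{\eps_n}$ and $\mu_a=-\sigma_a$. The bracket in $V_B$ is of the third kind, and vanishes on $U_{\eps_n}$. The last term of $V_C$ is of the second kind, with $U=U_{k_1}$ and $\mu_a=1/\sigma_a$ on the legs $2,\ldots,m$. It does not affect pairings with $U_{k_1}$, $U_{\eps_1}$ or $U_{\eps_n}$, which are orthogonal to $U_{k_1}$. Hence $V_A\Phi$, $V_B\Phi$, $V_C\Phi$ are the second order parts of \eqref{eq:fixed}, with $\p$ replaced by $z$.

All three variations preserve the first components of the $U_a$ and the relations $\la U_{k_j},U_{\eps_j}\ra=0$. They are therefore vector fields in $u,\psi,\chi$. They vanish on the legs $1$ and $n$, and for $2\le j\le m$ they are
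\[
\begin{array}{c|lll}
 &\delta u_j&\delta\psi_j&\delta\chi_j\\ \hline
V_A&0&-\sigma_j(\psi_j\cdot\chi_n)\chi_n&-\sigma_j(\chi_j\cdot\chi_n)\chi_n\\
V_B&-(\psi_j\cdot\chi_n)u_j\quad&-(\psi_j\cdot\chi_n)\psi_j+u_j\chi_n\quad&-(\chi_j\cdot\chi_n)\psi_j+(\psi_j\cdot\chi_j)\chi_n\\
V_C&-u_j^2/\sigma_j&-u_j\psi_j/\sigma_j&-(\psi_j\cdot\chi_j)\psi_j/\sigma_j
\end{array}
\]
In particular they preserve $u_2=0$. Recalling that $u_2$ is not a variable, we read off
\[
\dv V_A=0\qquad \dv V_B=\psi_2\cdot\chi_n+(h-2)\textstyle\sum_j\psi_j\cdot\chi_n\qquad \dv V_C=(h-2)\sum_{j\ge2}u_j/\sigma_j
\]
These are the first order parts of \eqref{eq:fixed}, with $\p$ replaced by $z$. So each of the three operators maps $[1]$ to $[V\Phi+\dv V]$, which is zero by \eqref{eq:ibp}.
\end{proof}

\section{Proof of Theorem \ref{thm:range}}\label{sec:proof1}

The next lemma gives the converse to Section \ref{sec:fields}.

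\begin{lemma}\label{lem:symbol}
Let $f$ be as in \eqref{eq:general}, holomorphic or formal, and set $\xi^\sigma_{jl}=\p_{k_{jl}}\varphi_\sigma$. Suppose that all $G_{pqrt}$ annihilate $f$, or that $B_n$ annihilates its restriction to the diagonal. Then $\Theta_{qr}(\sigma,\xi^\sigma)=0$ for all $q,r$ and all $\sigma\in\Sigma$.
\end{lemma}
\begin{proof}
Both operators are of first order in the $k$-derivatives. By Lemmas \ref{lem:g} and \ref{lem:conf} with $\phi=1$, only the terms in which a derivative hits $\varphi_\sigma$ survive. Put $K=\{1,q,r\}$. In the first case, Lemma \ref{lem:pf}(ii) and \eqref{eq:thetaid} give
\[
0=G_{1qrn}f=\sum_\sigma\Theta_{qr}(\sigma,\xi^\sigma)\,w_{q1}w_{r1}w_{qr}\,w_{(1qr)}^{h-1}\;\Psi_K^{(1)}\cdots\Psi_K^{(h)}/J_\sigma
\]
and the claim follows because the $\Psi_K(\sigma)$ are independent.

In the second case, let $b(\xi)$ be the part of $B_n$ that contains $k$-derivatives, with $\p_{k_{jl}}$ replaced by $\xi_{jl}$. By \eqref{eq:bshift}, on gauge invariant functions it acts as the derivation
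\[
b(\xi)=-\textstyle\sum_{j,l\le m}\xi_{jl}\,(k_{jl}\p_{c_{ln}}+c_{jl}\p_{e_{ln}})
\]
So $\sum_\sigma\Psi_\sigma^{h-1}\,b(\xi^\sigma)\Psi_\sigma/J_\sigma=0$. Take the part of $e$-degree $h-1$, and in it the coefficient of $e_{1n}^{h-1}$. By Lemma \ref{lem:pf}(i) this gives
\begin{equation}\label{eq:lowest}
\textstyle\sum_\sigma\tau_1^{h-1}\,\big(\sum_{j,l\le m}\xi^\sigma_{jl}c_{jl}\tau_l\big)/J_\sigma=0
\end{equation}
Now set $c_{q1}=c_{rq}=c_{1r}=1$, which are the arrows of the triangle $1\to q\to r\to1$. Keep the variables in $\Lambda_K$, and set all other $c$-coordinates to zero. No arrow leaves $K$, so $\tau_l=0$ for $l\notin K$, while
\[
\tau_1=w_{qr}w_{r1}\Lambda_K\qquad\tau_q=w_{r1}w_{1q}\Lambda_K\qquad\tau_r=w_{1q}w_{qr}\Lambda_K
\]
The bracket in \eqref{eq:lowest} becomes $w_{q1}w_{r1}w_{qr}\Theta_{qr}(\sigma,\xi^\sigma)\Lambda_K$. The claim follows from \eqref{eq:indep}.
\end{proof}

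\begin{proof}[Proof of Theorem \ref{thm:range}]
Lemmas \ref{lem:pointwise}, \ref{lem:g} and \ref{lem:conf} prove the last sentence of the theorem and show that (c) implies (a) and (b).

Assume (a) or (b). In case (a) we may relabel so that $i=n$. Write $f$ as in \eqref{eq:general}. By Lemma \ref{lem:symbol}, $\xi^\sigma_{jl}=w_{jl}(u_j-u_l)$ for functions $u_j$ of $k$, with $u_1=0$ and $u_2=\xi_{12}^\sigma=0$. This says that
\[
d\varphi_\sigma=\textstyle\sum_{j=3}^mu_j\,d_kS_j
\]
where $d_k$ is the differential at fixed $\sigma$. The forms $d_kS_j$ with $j\ge3$ are independent, since only the $j$-th contains $dk_{1j}$. Along the branch $\sigma(k)$ we have $d_kS_j=-\sum_l(\p S_j/\p\sigma_l)\,d\sigma_l$, and $J_\sigma\ne0$. So $k\mapsto\sigma(k)$ is a submersion, and the $d_kS_j$ span the same space as the $d\sigma_l$. Hence $\varphi_\sigma$ is constant on the fibers and equals $\phi_\sigma(\sigma(k))$ for a unique germ $\phi_\sigma$.
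\end{proof}

The last paragraph also shows that every function of $\sigma(k)$ satisfies the equations $\Theta_{qr}=0$ for that branch.

\section{Proof of Theorem \ref{thm:ann}}\label{sec:proof2}

Let $n\ge5$, let $q,r,s$ be distinct legs in $I'\setminus\{1\}$, and put $K=\{1,q,r,s\}$. By Lemma \ref{lem:pf}(ii),
\begin{equation}\label{eq:five}
E_{1qrsn}\Psi=\omega_{qrs}\Psi_K\qquad\qquad P_{1qrsn}\Psi=w_{(1qrs)}\Psi_K
\end{equation}
and $\omega_{qrs}=\pm w_{(qs1r)}$. The cyclic orders $(1,q,r,s,n)$ and $(q,s,1,r,n)$ have no adjacent pair in common. A trivalent tree with five leaves has two leaves attached to the same vertex, so no such tree is planar for both. The same is true of any two cyclic orders on $I$ that extend these, as one sees by passing to the subtree spanned by the five leaves. Now (F5) and \eqref{eq:insert} give
\begin{equation}\label{eq:vanish}
\textstyle\sum_{\sigma\in\Sigma}w_\pi\,\omega_{qrs}w_\Gamma/J_\sigma=0
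\end{equation}
for all words $\pi$ on $I'$ with subword $(1qrs)$ and all forests $\Gamma$ rooted in $K$.

\begin{lemma}\label{lem:exist}
The ideal $\mathcal I_{\mathrm{YM}}$ annihilates $A_I$, and $\mathcal I_{\mathrm{GR}}$ annihilates $\widetilde M_I$.
\end{lemma}
\begin{proof}
By (F4) and Theorem \ref{thm:range}, only the five-leg operators need to be checked. Relabel so that $p=1$ and $t=n$. For YM, the cyclic order becomes $(\pi,n)$ for a word $\pi$ with subword $(1qrs)$. The polynomial $E_{1qrsn}A_I$ vanishes at $e=0$, by \eqref{eq:five}, Lemma \ref{lem:pf}(iii) and \eqref{eq:vanish}. The $X_i$ with $i\in H=I'\setminus K$ commute with $E_{1qrsn}$, so it vanishes identically by Lemma \ref{lem:link}(i).

For GR, consider $E^{(1)}_{1qrsn}P^{(2)}_{1qrsn}\widetilde M_I$ at $e^{(1)}=e^{(2)}=0$. Its coefficients are
\[
\textstyle\sum_\sigma\omega_{qrs}w_\Gamma\,w_{(1qrs)}w_{\Gamma'}/J_\sigma
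\]
They vanish by \eqref{eq:insert} and \eqref{eq:vanish}. Apply Lemma \ref{lem:link}(i) to one copy and then to the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ann}]
Let $f$ be a holomorphic or formal solution at a point with generic $k$, and write it as in \eqref{eq:general}. By Lemmas \ref{lem:closure} and \ref{lem:exist}, it suffices to show that $f$ is a constant multiple of the amplitude. Put $\pi=(1\ldots m)$ and define linear forms on $W$ by
\[
\lambda_0(w)=\sum_\sigma\frac{w_\pi w}{J_\sigma}\qquad\qquad
\lambda(w)=\sum_\sigma\frac{\varphi_\sigma\,w}{J_\sigma}\ \text{ for YM}\qquad\qquad
\lambda(w)=\sum_\sigma\frac{\varphi_\sigma\,w_\pi w}{J_\sigma}\ \text{ for GR}
\]
They vanish on $\mathcal R$. The form $\lambda_0$ is nonzero by Lemma \ref{lem:soft}(ii), and it vanishes on $\mathcal E$ by \eqref{eq:vanish}.

The form $\lambda$ vanishes on $\mathcal E$ too. For YM, the numbers $\lambda(\omega_{qrs}w_\Gamma)$ with $1<q<r<s\le m$ are coefficients of $E_{1qrsn}f$. For GR, the five-leg equations give
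\begin{equation}\label{eq:grfive}
\textstyle\sum_\sigma\varphi_\sigma\,\omega_{qrs}w_\Gamma\,w_{(1qrs)}w_{\Gamma'}/J_\sigma=0
\end{equation}
for all increasing forests $\Gamma,\Gamma'$ rooted in $K$. By \eqref{eq:insert}, $w_\pi$ is a linear combination of the $w_{(1qrs)}w_{\Gamma'}$.

Lemma \ref{lem:soft}(iii) now gives $\lambda=\rho\lambda_0$ for a holomorphic or formal function $\rho(k)$. By Lemma \ref{lem:soft}(ii), $\varphi_\sigma=\rho\,w_\pi(\sigma)$ for YM and $\varphi_\sigma=\rho$ for GR. So $f$ is $\rho$ times the amplitude.

Set $\xi_{jl}=\p_{k_{jl}}\rho$. By Lemma \ref{lem:symbol} and the remark at the end of Section \ref{sec:proof1},
\begin{equation}\label{eq:last}
\sigma_q(\xi_{1q}-\xi_{qr})=\sigma_r(\xi_{1r}-\xi_{qr})\qquad\text{for all $q,r$ and all $\sigma\in\Sigma$}
\end{equation}
Since $n\ge5$ we have $|\Sigma|\ge2$, so some ratio $\sigma_r/\sigma_q$ is not constant on $\Sigma$. Relabeling the legs $2,\ldots,m$ permutes these ratios transitively, so for generic $k$ none of them is constant. Then \eqref{eq:last} gives $\xi_{1q}=\xi_{qr}=\xi_{1r}$ for all $q,r$. Since $\xi_{12}=0$, we get $d\rho=0$.

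For YM, the argument applies equally with $B_n$ in place of the $G_{pqrt}$, by Lemma \ref{lem:symbol}. Cyclic relabeling gives the case of any $B_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
Relabel so that $i=n$. The set $\mathcal D$ contains the $Y_j$ with $h=2$ and all third derivatives in a single polarization. Its solutions are therefore polynomials of degree two in each polarization. The coefficients of such a polynomial are extracted by constant coefficient operators.

By Lemma \ref{lem:pointwise}, the span of the $\Psi_\sigma^2$ is the image, under a fixed linear map, of the kernel of a matrix that is polynomial in $k$. For generic $k$ it is thus cut out by linear equations with polynomial coefficients, and these belong to $\mathcal D$. The $\Psi_\sigma^2$ are independent by Lemma \ref{lem:pf}(i) and \eqref{eq:indep}. So the formal solutions of $\mathcal D$ are the sums $\sum_\sigma\varphi_\sigma(k)\Psi_\sigma^2/J_\sigma$.

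Write $\Psi^2$ as an integral over two copies of the odd variables, and apply the derivatives in $E_{1qrsn}P_{1qrsn}$ leg by leg. The factor $D_{e_{1n}}^2$ inserts $2\prod_\mu\chi_1^{(\mu)}\chi_n^{(\mu)}$. Then, for $l=q,r,s$ in turn, the two derivatives in $\eps_l$ insert $2\prod_\mu\psi_l^{(\mu)}\chi_l^{(\mu)}$ times their factors $w$, because the $\psi$ of the earlier legs are already present. Hence
\[
E_{1qrsn}P_{1qrsn}\Psi^2=16\,\omega_{qrs}w_{(1qrs)}\Psi_K^2
\]
By Lemma \ref{lem:exist}, restricted to the diagonal, these operators annihilate $M_I$. For a general solution, reducing $\Psi_K^2$ to $\Lambda_K^2$ and taking coefficients gives \eqref{eq:grfive}. The rest is as in the proof of Theorem \ref{thm:ann}, using $B_n$ in Lemma \ref{lem:symbol}.
\end{proof}

\appendix
\section{The conformal operators in coordinates}\label{app:shift}

We derive \eqref{eq:fixed}. Treat derivatives as commuting symbols, to be placed on the right. Let a superscript $\p$ mean that $D$ is replaced by $\p$. By \eqref{eq:shift} and $\sum_lk_l=0$,
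\[
x_j=x_j^\p+v-2\alpha_jk_j-\beta_j\eps_j\qquad y_i=y_i^\p-\beta_ik_i\qquad v=\textstyle\sum_l(\alpha_lk_l+\beta_l\eps_l)
\]
All products within one leg vanish, so $k_j\cdot x_j=k_j\cdot(x_j^\p+v)$ and $\eps_j\cdot x_j=\eps_j\cdot(x_j^\p+v)$. Write $Y_i^0=Y_i+h$ and $Z^0=Z+N$. Then $\sum_{j\ne i}k_j\cdot x_j=Z^0-k_i\cdot(x_i^\p+v)$. Substituting in \eqref{eq:ops} gives the identities of symbols
\begin{align}
A_i&=A_i^\p-\beta_iX_i\notag\\
B_i&=B_i^\p-2\alpha_iX_i-\beta_i(Y_i^0+Z^0)\label{eq:bshift}\\
\widetilde C_i&=\widetilde C_i^\p-\alpha_iZ^0+\Big(\tfrac12v\cdot v-\textstyle\sum_j(\alpha_jk_j+\beta_j\eps_j)\cdot(x_j^\p+v)\Big)\notag
\end{align}
The last bracket does not depend on $i$. Since $x_n^\p=0$, we have $\widetilde C_n^\p=0$, and $A_n^\p$, $B_n^\p$, $\widetilde C_1^\p$ are the second order parts of \eqref{eq:fixed}.

For a constant vector field $\alpha$ and a vector field $O$, the operator with symbol $\alpha O$ is $\alpha\circ O-[\alpha,O]$. On functions annihilated by $X_i,Y_i,Z$, the operators with the following symbols therefore act as shown:
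\[
\begin{gathered}
\beta_nX_n\mapsto0\qquad\qquad \alpha_nX_n\mapsto-\textstyle\sum_j\alpha_n(k_{jn})\,\p_{c_{jn}}\\
\beta_n(Y_n^0+Z^0)\mapsto(h+N-2)\beta_n\qquad\qquad \alpha_iZ^0\mapsto(N-2)\alpha_i
\end{gathered}
\]
The relations $\sum_jD_{c_{jn}}=0$ and $\sum_jD_{k_{ij}}=0$ give
\[
\beta_n=-\frac{\sum_j\p_{c_{jn}}}{n-1}\qquad
\alpha_1-\alpha_n=-\frac{\sum_j\p_{k_{1j}}}{n-2}\qquad
\alpha_n=\frac{\sum_{j<l}\p_{k_{jl}}}{(n-1)(n-2)}
\]
Using $k_{jn}=-\sum_{l\le m}k_{jl}$ and $\sum_{j<l\le m}k_{jl}=0$, we get $2\alpha_n(k_{jn})=\delta_{j1}+\delta_{j2}-\frac2{n-1}$ for $j\le m$. Finally $N-2=(h-2)(n-2)$ and $h+N-2=(h-2)(n-1)+2$. Inserting these values gives the first order parts of \eqref{eq:fixed}.

\begin{thebibliography}{99}
\bibitem{lmp} F.~Loebbert, M.~Mojaza and J.~Plefka, \emph{Hidden conformal symmetry in tree-level graviton scattering}, arXiv:1802.05999.
\bibitem{nr} A.~N\"utzi and M.~Reiterer, \emph{Scattering amplitude annihilators}, arXiv:1905.02224.
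\bibitem{csw} C.~Cheung, C.-H.~Shen and C.~Wen, \emph{Unifying relations for scattering amplitudes}, arXiv:1705.03025.
\bibitem{tsai} H.~Tsai, \emph{Weyl closure of a linear differential operator}, J.~Symbolic Comput.\ 29 (2000) 747.
\bibitem{art} N.~Arkani-Hamed, L.~Rodina and J.~Trnka, \emph{Locality and unitarity from singularities and gauge invariance}, arXiv:1612.02797.
\bibitem{rod} L.~Rodina, \emph{Uniqueness from gauge invariance and the Adler zero}, arXiv:1612.06342.
\bibitem{rsn} L.~Rodina, G.~Sellaroli and Y.~Ni, \emph{A combinatorial origin of locality}, arXiv:2608.23008.
\bibitem{bm} R.~Boels and R.~Medina, \emph{Graviton and gluon scattering from first principles}, arXiv:1607.08246.
\bibitem{dlc} L.~de la Cruz, \emph{Holonomic representation of biadjoint scalar amplitudes}, arXiv:2307.16678.
\bibitem{ms} L.~Mason and D.~Skinner, \emph{Ambitwistor strings and the scattering equations}, arXiv:1311.2564.
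\bibitem{amp} T.~Adamo, R.~Monteiro and M.~Paulos, \emph{Space-time CFTs from the Riemann sphere}, arXiv:1703.04589.
\bibitem{bf} M.~Bollmann and L.~Ferro, \emph{Transmuting CHY formulae}, arXiv:1808.07451.
\bibitem{flz} B.~Feng, X.~Li and K.~Zhou, \emph{Expansion of Einstein-Yang-Mills theory by differential operators}, arXiv:1904.05997.
\bibitem{ghz} X.~Gao, S.~He and Y.~Zhang, \emph{Labelled tree graphs, Feynman diagrams and disk integrals}, arXiv:1708.08701.
\bibitem{chy1} F.~Cachazo, S.~He and E.~Y.~Yuan, \emph{Scattering equations and KLT orthogonality}, arXiv:1306.6575.
\bibitem{john} F.~John, \emph{The ultrahyperbolic differential equation with four independent variables}, Duke Math.~J.\ 4 (1938) 300.
\bibitem{bcj} Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, \emph{New relations for gauge-theory amplitudes}, arXiv:0805.3993.
\bibitem{chy2} F.~Cachazo, S.~He and E.~Y.~Yuan, \emph{Scattering of massless particles in arbitrary dimension}, arXiv:1307.2199.
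\bibitem{dg} L.~Dolan and P.~Goddard, \emph{Proof of the formula of Cachazo, He and Yuan for Yang-Mills tree amplitudes in arbitrary dimension}, arXiv:1311.5200.
\bibitem{chy3} F.~Cachazo, S.~He and E.~Y.~Yuan, \emph{Scattering of massless particles: scalars, gluons and gravitons}, arXiv:1309.0885.
\bibitem{arnold} V.~I.~Arnold, \emph{The cohomology ring of the colored braid group}, Math.~Notes 5 (1969) 138.
\end{thebibliography}

\end{document}
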